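\documentclass[11pt,a4paper]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}\nolimits}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\Aut}{\opname{Aut}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\rank}{\opname{rank}}
\newcommand{\ind}{\opname{ind}}
\newcommand{\ad}{\opname{ad}}
\newcommand{\cone}{\opname{cone}}
\newcommand{\go}{\opname{G_0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\der}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mn}{\mathfrak{n}}

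\begin{document}
\title[Root categories and GIM Lie algebras]{A short proof of Fu's theorem on root categories and GIM Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a family of algebras of global dimension $2$, C.~Fu showed that the
integral Ringel--Hall Lie algebra of the root category is, over $\C$, a graded
quotient of a derived GIM Lie algebra, and that its degree zero part is
larger than the span of the coroots. This answers a question of Slodowy in
the negative. We deduce the full theorem from three elementary lemmas. No
embeddings of derived categories, tilting theory or realizations of
Kac--Moody algebras are needed.
\end{abstract}

\maketitle

\section{Introduction}
Happel~\cite{Happel} attached to a hereditary algebra $A$ the orbit category
$\der^b(\mod A)/\Sigma^2$, called its root category. Peng and
Xiao~\cite{PX97,PX00} defined a Lie bracket by counting triangles in
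$2$-periodic triangulated categories, and obtained the symmetrizable
Kac--Moody algebras from root categories. For $A$ of finite global dimension,
Fu~\cite{Fu} applied their construction to Keller's triangulated hull
$\cR_A$ of the orbit category~\cite{Keller}.

The main application in~\cite{Fu} concerns Slodowy's question~\cite{Slodowy}
whether the zero weight space of a generalized intersection matrix (GIM) Lie
algebra is its Cartan subalgebra. Counterexamples had been found by Alpen in
1984 with Lie-theoretic methods (see~\cite[Section 5]{Fu}). Fu's
result~\cite[Theorem 5.2]{Fu}, which is Theorem~\ref{t:main} below, gives
counterexamples by mapping certain derived GIM Lie algebras onto Ringel--Hall
Lie algebras with a large degree zero part. Our purpose is to give a simpler
proof of this theorem.

In~\cite{Fu} the Serre relations are checked in four cases. Three of them are
reduced to quotient algebras of $A$, by means of an embedding theorem of
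Cline--Parshall--Scott and a dg argument which lifts embeddings to root
categories. They are then settled by tilting theory and the Peng--Xiao
realization of the Kac--Moody algebras of types $A_{m+n}$, $\widetilde A_1$
and $\widetilde A_2$. We replace all of this by one induction
(Lemma~\ref{l:serre}): bracketing with a rigid object lowers the dimension of
an extension space. The underlying principle, that there are too few
extensions to support an indecomposable object, goes back to Ringel's Serre
relations in Hall algebras~\cite{Ringel}.

For the extra element of degree zero we use Fu's module $M$ and his bracket
$[u_M,u_{\Sigma M}]=-h_M+u_L-u_{\Sigma L}$. The idea of counting triangles by
their first morphism is also taken from~\cite{Fu}, where it is attributed
to~\cite{XX}. Our Lemma~\ref{l:one} obtains the indecomposability of the
middle term and the Hall number from the same hypothesis, and it evaluates
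all four brackets that occur. We also prove that $L\not\cong\Sigma L$, which
is needed to exclude a cancellation and is left implicit in~\cite{Fu}. The
module $M$ is $2$-spherical in the sense of Fu and Yang~\cite{FY}, who
determined the whole Ringel--Hall Lie algebra of such an object; we do not use
their computation. The only substantial results that we quote are those
which give the statement a meaning, namely the constructions of the root
category and of its Lie algebra.

Section~2 recalls these constructions and proves the three lemmas. Section~3
states and proves the theorem. Throughout, $k$ is a finite field with $q$
elements, modules are finite-dimensional right modules, and $\cR(X,Y)$
denotes the space of morphisms from $X$ to $Y$ in a category $\cR$.

\section{Root categories and their Lie algebras}
\subsection{The root category}
Let $A$ be a finite-dimensional $k$-algebra of finite global dimension. Its
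root category $\cR_A$ is the triangulated hull of $\der^b(\mod A)/\Sigma^2$
in the sense of~\cite{Keller}. It can be described as the homotopy category
of $2$-periodic complexes of finitely generated projective modules
\cite{Stai,Zhao}. The canonical triangle functor $\der^b(\mod A)\to\cR_A$,
which we omit from the notation, folds a bounded complex of projectives into
its even and odd parts. Thus $\cR_A$ is $\Hom$-finite, it is Krull--Schmidt by
Fitting's lemma, and $\Sigma^2\cong 1$. For $X,Y\in\der^b(\mod A)$ we have
\begin{equation}\label{e:hom}
\cR_A(X,Y)=\bigoplus_{t\in\Z}\der^b(\mod A)(X,\Sigma^{2t}Y),
\end{equation}
and composition respects the grading by $t$. The following is a standard
argument of covering theory.

\begin{lemma}\label{l:shift}
If $L\in\der^b(\mod A)$ is indecomposable in $\cR_A$, then
$L\not\cong\Sigma L$ in $\cR_A$.
\end{lemma}
\begin{proof}
Suppose that $L\cong\Sigma L$ in $\cR_A$. By~\eqref{e:hom}, $1_L$ is then a
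finite sum of composites $L\to\Sigma^sL\to L$ in $\der^b(\mod A)$ with $s$
odd. Since $L$ is indecomposable in $\der^b(\mod A)$ as well, its endomorphism
ring there is local, and one of the composites is invertible. So $L$ is a
summand of $\Sigma^sL$ for some $s\neq0$. Comparing the lowest and highest
degrees of nonzero cohomology gives a contradiction.
\end{proof}

\subsection{The Ringel--Hall Lie algebra}\label{s:hall}
Let $\cR$ be a $\Hom$-finite Krull--Schmidt triangulated $k$-category with
$\Sigma^2\cong1$. Write $h_X$ for the class of $X$ in the Grothendieck group
$\go(\cR)$. This group carries the bilinear forms
\[
\chi(h_X,h_Y)=\dim\cR(X,Y)-\dim\cR(X,\Sigma Y),\qquad
(x|y)=\chi(x,y)+\chi(y,x).
\]
For $X\in\ind\cR$ put $d(X)=\dim\End(X)/\rad\End(X)$. Let
$\mh\subseteq\go(\cR)\otimes\Q$ be the subgroup generated by the $h_X/d(X)$.
The dimension of any module over the local algebra $\End(X)$ is divisible by
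$d(X)$. Hence $\chi(h_Y,-)$ and $\chi(-,h_Y)$ take integer values on $\mh$,
for every object $Y$.

Let $\mn$ be the free abelian group on symbols $u_X$, $X\in\ind\cR$. Let
$F_{YX}^L$ be the number of orbits of $\Aut X\times\Aut Y$ on the set of
triangles $X\to L\to Y\to\Sigma X$. For $X,Y\in\ind\cR$ we abbreviate
\[
X*Y=\sum_{L\in\ind\cR}F_{YX}^L\,u_L .
\]
The \emph{Ringel--Hall Lie algebra} $\mg(\cR)_{(q-1)}$ is the
$\go(\cR)$-graded Lie algebra $(\mh\oplus\mn)\otimes\Z/(q-1)$ with
$[\mh,\mh]=0$ and
\begin{equation}\label{e:bracket}
[h,u_Y]=(h|h_Y)u_Y,\qquad
[u_X,u_Y]=X*Y-Y*X-\delta_{X,\Sigma Y}\frac{h_X}{d(X)}.
\end{equation}
Here $\delta_{X,\Sigma Y}$ is $1$ if $X\cong\Sigma Y$ and $0$ otherwise.

That~\eqref{e:bracket} defines a Lie algebra is the theorem of Peng and
Xiao~\cite{PX00}; see also~\cite{Hubery}. Those two papers assume that
$h_X\neq0$ for all indecomposable $X$. We use the formulation without this
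assumption given in~\cite[Section 4.1]{FY} and~\cite[Section 5.2]{Fu}, cf.\
\cite{XXZ}. It is presupposed by the statement of Fu's theorem, and we do not
reprove it.

\subsection{Two rules for computing brackets}
We keep the category $\cR$ of the previous subsection.

\begin{lemma}\label{l:serre}
Let $X,Y$ be indecomposable with $\cR(X,\Sigma X)=0$. Suppose that one of
$\cR(X,\Sigma Y)$ and $\cR(Y,\Sigma X)$ is zero and that the other has
dimension at most $r$. Then $(\ad u_X)^{r+1}u_Y=0$.
\end{lemma}
\begin{proof}
Suppose that $\cR(X,\Sigma Y)=0$. Then $X\not\cong\Sigma Y$, and $Y*X=0$
because every triangle $Y\to L\to X\to\Sigma Y$ splits. So $[u_X,u_Y]=X*Y$.
If $u_L$ occurs in this sum, there is a triangle
$X\to L\to Y\xrightarrow{w}\Sigma X$ with $w\neq0$. For $r=0$ this is
impossible. For $r>0$ consider the exact sequences
\begin{gather*}
0=\cR(X,\Sigma X)\to\cR(X,\Sigma L)\to\cR(X,\Sigma Y)=0,\\
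\cR(\Sigma X,\Sigma X)\xrightarrow{1\mapsto w}\cR(Y,\Sigma X)\to
\cR(L,\Sigma X)\to\cR(X,\Sigma X)=0.
\end{gather*}
They give $\cR(X,\Sigma L)=0$ and $\dim\cR(L,\Sigma X)\leq r-1$, so
$(\ad u_X)^ru_L=0$ by induction on $r$.

The case $\cR(Y,\Sigma X)=0$ is dual. There $[u_X,u_Y]=-Y*X$, and a non-split
triangle $Y\to L\to X\to\Sigma Y$ gives $\cR(L,\Sigma X)=0$ and
$\dim\cR(X,\Sigma L)\leq r-1$.
\end{proof}

\begin{lemma}\label{l:one}
Let $X\xrightarrow{f}L\to Y\xrightarrow{w}\Sigma X$ be a triangle with $X,Y$
indecomposable and $w\neq0$. Suppose that $kw$ is the set of non-invertible
morphisms $Y\to\Sigma X$, and that $\dim\cR(X,L)=1$. Then $L$ is
indecomposable, $X*Y=u_L$ and $\Sigma X*\Sigma Y=u_{\Sigma L}$.
\end{lemma}
\begin{proof}
As $\dim\cR(X,L)=1$, we can write $L=L'\oplus L''$ with $L'$ indecomposable
and $\cR(X,L'')=0$. Then $f=(f',0)$ and $Y\cong\cone(f')\oplus L''$. Since
$w\neq0$, the morphism $f'$ is not invertible. Thus $\cone(f')\neq0$, and so
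$L''=0$.

In any triangle $X\to L\to Y\to\Sigma X$ the first morphism is nonzero, for
otherwise $Y\cong L\oplus\Sigma X$. So the first morphisms of two such
triangles differ by a scalar automorphism of $X$. This automorphism and $1_L$
extend to an isomorphism of triangles, whence $F_{YX}^L=1$.

If $X\to Z\to Y\to\Sigma X$ is a triangle with $Z$ indecomposable, its last
morphism is neither zero nor invertible. It is therefore a nonzero multiple
of $w$, and $Z\cong L$. This proves $X*Y=u_L$. The last formula follows
because the hypotheses are invariant under $\Sigma$.
\end{proof}

\section{Application to GIM Lie algebras}
\subsection{GIM Lie algebras}\label{s:gim}
Let $C=(c_{ij})_{i,j\in I}$ be a finite symmetric integer matrix with
$c_{ii}=2$. Choose a complex vector space $H$ of dimension $2|I|-\rank C$ and
linearly independent families $\alpha_i^\vee\in H$ and $\alpha_i\in H^*$ with
$\alpha_j(\alpha_i^\vee)=c_{ij}$. Put $(-\alpha_i)^\vee=-\alpha_i^\vee$.
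Slodowy's Lie algebra $\mg(C)$ has generators $H$ and $e_{\pm\alpha_i}$, and
relations
\begin{gather}
[h,h']=0,\qquad [h,e_\alpha]=\alpha(h)e_\alpha,\qquad
[e_{\alpha_i},e_{-\alpha_i}]=\alpha_i^\vee,\label{e:R1}\\
(\ad e_\alpha)^{\max(1,\,1-\beta(\alpha^\vee))}e_\beta=0,\label{e:R2}
\end{gather}
for $h,h'\in H$ and $\alpha,\beta\in\{\pm\alpha_i\mid i\in I\}$. It is graded
by $\bigoplus_i\Z\alpha_i$, and Slodowy asked whether $\mg(C)_0=H$.

The derived algebra $\mg(C)'$ is presented by the generators $\alpha_i^\vee$,
$e_{\pm\alpha_i}$ and the same relations. Indeed, let $\widetilde\mg$ be the
algebra with this presentation, and let $H_1$ be a complement in $H$ to the
span of the $\alpha_i^\vee$. Then $H_1$ acts on $\widetilde\mg$ through the
grading, $H_1\ltimes\widetilde\mg$ has the presentation of $\mg(C)$, and
$\widetilde\mg$ is perfect. In particular $\mg(C)_0=H$ if and only if
$\dim\mg(C)'_0=|I|$.

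\subsection{Fu's algebras}
Fix $m\geq1$ and $n\geq2$, and put $I=\{0,1,\dots,m+n\}$. Let $A$ be the
$k$-algebra given by the quiver
\[
\xymatrix@C=0.7cm{
&&&0\ar@<0.6ex>[d]^{a}\ar@<-0.6ex>[d]_{a'}\\
n&\cdots\ar[l]&2\ar[l]&1\ar[l]^{c}\ar[r]_-{b}&n+1\ar[r]&\cdots\ar[r]&n+m}
\]
with relations $ba=ca=0$. The projective module $P_i$ has as a basis the
nonzero paths ending at $i$, and an arrow $i\to j$ acts on a module $V$ by a
map $V_j\to V_i$. The simple modules have the following minimal projective
resolutions: $S_0=P_0$, and
\begin{equation}\label{e:res}
\begin{aligned}
0\to P_0^2\to P_1\to S_1\to0,&\\
0\to P_0\xrightarrow{a}P_1\to P_j\to S_j\to0&\qquad(j=2,\ n+1),\\
0\to P_{j-1}\to P_j\to S_j\to0&\qquad(\text{all other }j\geq3).
\end{aligned}
\end{equation}
So $A$ has global dimension $2$. By~\eqref{e:hom}, any two modules satisfy
\[
\cR_A(U,V)=\Hom_A(U,V)\oplus\Ext_A^2(U,V),\qquad
\cR_A(U,\Sigma V)=\Ext^1_A(U,V).
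\]
Two facts can be read off from~\eqref{e:res}:
\begin{itemize}
\item[(a)] $\cR_A(S_i,S_i)=k$ and $\cR_A(S_i,\Sigma S_i)=0$;
\item[(b)] for $i\neq j$, at most one of the spaces $\Ext_A^t(S_i,S_j)$ and
$\Ext_A^t(S_j,S_i)$, $t\geq0$, is nonzero.
\end{itemize}
Let $C$ be the matrix with entries $c_{ij}=(h_{S_i}|h_{S_j})$. It is
symmetric, and $c_{ii}=2$ by~(a).

Let $\Omega$ be the set of finite extensions of $k$ in a fixed algebraic
closure. For $E\in\Omega$, the $E$-algebra $A^E=A\otimes_kE$ has the same
quiver and relations as $A$. The \emph{integral Ringel--Hall Lie algebra}
$\cl\mg(\cR_A)$ is the Lie subring of
$\prod_{E\in\Omega}\mg(\cR_{A^E})_{(|E|-1)}$ generated by the families
$u_{S_i}=(u_{S_i^E})_E$ and $u_{\Sigma S_i}=(u_{\Sigma S_i^E})_E$. Put
$h_i=(h_{S_i^E})_E$. Over every $E$ we have
\begin{equation}\label{e:dual}
\chi(h_{P_i},h_{S_j})=\delta_{ij}.
\end{equation}
Hence the classes $h_{S_i}$ are linearly independent, and $\cl\mg(\cR_A)$ is
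graded by the lattice that they span. We identify this lattice with
$\bigoplus_i\Z\alpha_i$ by $h_{S_i}\mapsto\alpha_i$.

\begin{theorem}[{Fu~\cite[Theorem 5.2]{Fu}}]\label{t:main}
The assignments
\[
\alpha_i^\vee\mapsto h_i,\qquad e_{\alpha_i}\mapsto u_{S_i},\qquad
e_{-\alpha_i}\mapsto-u_{\Sigma S_i}\qquad(i\in I)
\]
define a surjective homomorphism of graded Lie algebras
$\phi:\mg(C)'\to\cl\mg(\cR_A)\otimes_\Z\C$, and
\[
\dim_\C\mg(C)'_0\ \geq\ \dim_\C\bigl(\cl\mg(\cR_A)\otimes_\Z\C\bigr)_0\ \geq\ m+n+2.
\]
\end{theorem}

The additional element of degree zero will be $z=[x,y]$, where
\[
x=[[u_{S_0},[u_{S_1},u_{S_2}]],u_{S_{n+1}}],\qquad
y=[[u_{\Sigma S_0},[u_{\Sigma S_1},u_{\Sigma S_2}]],u_{\Sigma S_{n+1}}].
\]
Let $M$ be the module with $k$ at the vertices $0,1,2,n+1$ and zero
elsewhere, on which $a',b,c$ act by $1$ and $a$ acts by $0$.

\begin{lemma}\label{l:z}
In $\mg(\cR_A)_{(q-1)}$ we have $x=u_M$, $y=u_{\Sigma M}$ and
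\[
z=-h_M+u_L-u_{\Sigma L}
\]
for an indecomposable object $L$ with $L\not\cong\Sigma L$.
\end{lemma}
\begin{proof}
Put $N=P_2/S_0$. There are non-split exact sequences $0\to X\to Z\to Y\to0$
with
\[
(X,Z,Y)=(S_1,N,S_2),\qquad(S_0,P_2,N),\qquad(P_2,M,S_{n+1}).
\]
In each of them $X$ is projective or equal to $S_1$, so
$\cR_A(X,Z)=\Hom_A(X,Z)=k$ and $\cR_A(X,\Sigma Y)=\Ext_A^1(X,Y)=0$. Moreover
$\Ext_A^1(Y,X)=k$. For the first sequence this is seen in~\eqref{e:res}. The
second sequence is itself a minimal projective resolution of $N$. For the
third, applying $\Hom_A(-,P_2)$ to the resolution of $S_{n+1}$ gives
$0\to k\xrightarrow{0}k$. We may therefore apply Lemma~\ref{l:one} to the
three sequences in turn. It shows that $Z$ is indecomposable in $\cR_A$, and
that $[u_X,u_Y]=u_Z$ and $[u_{\Sigma X},u_{\Sigma Y}]=u_{\Sigma Z}$. Hence
$x=u_M$ and $y=u_{\Sigma M}$.

Now apply $\Hom_A(-,M)$ to the resolution
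\[
0\to P_0\xrightarrow{a}P_1\xrightarrow{(c,-b)}P_2\oplus P_{n+1}\to M\to0.
\]
The result is the complex $k^2\twoheadrightarrow k\xrightarrow{0}k$. So
$\cR_A(M,\Sigma M)=0$ and $\cR_A(M,M)=k[\varepsilon]/(\varepsilon^2)$, where
$\varepsilon$ spans $\Ext_A^2(M,M)$. Let $L\in\der^b(\mod A)$ be the cone of
$\varepsilon:\Sigma^{-2}M\to M$. In $\cR_A$ it fits into a triangle
$M\to L\to\Sigma M\to\Sigma M$ whose last morphism spans the non-invertible
endomorphisms of $\Sigma M$. The exact sequence
\[
\cR_A(M,M)\xrightarrow{\varepsilon}\cR_A(M,M)\to\cR_A(M,L)\to\cR_A(M,\Sigma M)=0
\]
gives $\dim\cR_A(M,L)=1$. By Lemma~\ref{l:one}, $L$ is indecomposable,
$M*\Sigma M=u_L$ and $\Sigma M*M=u_{\Sigma L}$. As $d(M)=1$, the formula for
$z$ follows from~\eqref{e:bracket}. Finally $L\not\cong\Sigma L$ by
Lemma~\ref{l:shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The computations above hold over every $E\in\Omega$, and relations can be
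checked in each factor of the product.

By~(a), a triangle with end terms $S_i$ and $\Sigma S_i$ has middle term $0$
or $S_i\oplus\Sigma S_i$. Hence $[u_{S_i},u_{\Sigma S_i}]=-h_i$. Together
with~\eqref{e:bracket}, this gives~\eqref{e:R1}. The relations~\eqref{e:R2}
with $\beta=\pm\alpha$ follow from~\eqref{e:R1}. For the others, let
$X\in\{S_i,\Sigma S_i\}$ and $Y\in\{S_j,\Sigma S_j\}$, with $i\neq j$, be the
objects of degrees $\alpha$ and $\beta$. Then
\[
\beta(\alpha^\vee)=\dim\cR_A(X,Y)+\dim\cR_A(Y,X)
-\dim\cR_A(X,\Sigma Y)-\dim\cR_A(Y,\Sigma X),
\]
and by~(b) at most one of the four terms is nonzero. So
Lemma~\ref{l:serre} applies with $r=\max(0,-\beta(\alpha^\vee))$, and its
conclusion is exactly~\eqref{e:R2}. Thus $\phi$ exists. It preserves degrees,
and its image contains the generators. Therefore it is surjective in each
degree, which gives the first inequality.

The $m+n+2$ elements $z,h_0,\dots,h_{m+n}$ lie in $\cl\mg(\cR_A)_0$. Suppose
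that $\lambda z+\sum_i\lambda_ih_i=0$ with $\lambda,\lambda_i\in\Z$. In the
factor indexed by $E$, the coefficient of the basis element $u_L$ of
Lemma~\ref{l:z} is $\lambda$. So $|E|-1$ divides $\lambda$ for all $E$, and
$\lambda=0$. Next apply the functional $\chi(h_{P_i},-):\mh\to\Z$.
By~\eqref{e:dual}, $|E|-1$ divides $\lambda_i$ for all $E$, and
$\lambda_i=0$. Hence $\cl\mg(\cR_A)_0$ contains a free abelian group of rank
$m+n+2$. Since $\C$ is flat over $\Z$, the second inequality follows.
\end{proof}

\begin{remark}
Since $|I|=m+n+1$, Theorem~\ref{t:main} and Section~\ref{s:gim} give
$\mg(C)_0\neq H$, which is the negative answer to Slodowy's question. The
construction of $\phi$ used only~(a) and the fact that, for $i\neq j$, at most
one of the four spaces in the formula for $\beta(\alpha^\vee)$ is nonzero. It
therefore applies unchanged to any algebra given by an acyclic quiver with
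admissible relations such that, for each pair $i,j$, the nonzero groups
$\Ext_A^t(S_i,S_j)$ occur in degrees $t$ of a single parity.
\end{remark}

\end{document}
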